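# 1/f noise in logistic coupled map lattices of every dimension and size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that diffusively coupled logistic maps can produce low dimensional signals with long range correlation and a $1/f^\beta$ spectrum. For each $\beta\in(0,1]$ there is a parameter $\mu$, arbitrarily close to 4, for which this happens on a set of initial states of positive volume. The same $\mu$ works for every dimension, lattice size and coupling strength. The range of exponents is optimal, and so is the logarithmic correction needed at $\beta=1$. We also find a stable period-two state of the three-dimensional lattice at $\mu=4$, $\epsilon=0.4$, which shows that positive volume cannot in general be replaced by full volume.

## I. Introduction

Lattices of logistic maps are standard models of spatiotemporal chaos [1], and most of what is known about their time series is numerical. Keeler and Farmer [2] observed $1/f$ noise in a chain. Muruganandam, Francisco, de Menezes and Ferreira [3] simulated lattices with $\mu=4$, $\epsilon=0.4$ and side $N=50$. In three dimensions they reported a low dimensional signal with long range correlation, a detrended fluctuation analysis (DFA) exponent near 1, and a spectral exponent near 1.18. To our knowledge, no such behavior has been proved for a logistic lattice.

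Existing theory points the other way. Weakly coupled expanding maps have exponentially decaying correlations [4,5], and hence bounded spectra. The obvious low dimensional state, synchronous chaos, is unstable beyond a critical size [6]. For single maps the accepted source of $1/f$ noise is intermittency [7,8], but even there the rigorous spectral analysis of Ref. [9] left the divergence at zero frequency open.

The closest earlier result is that of Hofbauer and Keller [10]. Building on Johnson [11], they constructed single quadratic maps whose typical orbits follow prescribed singular measures; see also Ref. [12]. Our choice of parameter follows their idea. The new steps are an asymptotic formula for the spectrum of a suitable signal, and a proof that this signal attracts a set of positive volume in every lattice. The known criteria for such attraction [13,14] require a measure that is absolutely continuous on the synchronous line and has negative transverse exponents. Our measure is singular, and on large lattices it has positive transverse exponents.

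Section II gives the model and the results. The signal is constructed and analyzed in Section III. Section IV shows that the lattice generates it, and then treats the periodic states. Section V collects the conclusions and their limits.

## II. Description of the model

For $d\ge1$, $N\ge3$ and $0<\epsilon<1$, the lattice on $(\mathbb Z/N)^d$ is

$$x^i_{t+1}=(1-\epsilon)f(x^i_t)+\frac{\epsilon}{2d}\sum_{j\sim i}f(x^j_t),\qquad f(x)=\mu x(1-x). \tag{1}$$

We abbreviate this to $x_{t+1}=Af(x_t)$. The eigenvalues of $A$ are $1-\epsilon+(\epsilon/d)\sum_{j=1}^d\cos(2\pi k_j/N)$. Let $\Pi$ replace each coordinate by the spatial mean. In the maximum norm there is then a $\rho<1$ with

$$|A^t(I-\Pi)|\le C_A\rho^t . \tag{2}$$

A sequence $(y_t)$ *has the statistics of* a stationary process $(X_t)$ if the time average of every continuous function of $(y_t,\dots,y_{t+k})$ converges to its expectation under $X$. Its time-averaged autocovariance is then $C(n)=\mathrm{Cov}(X_0,X_n)=\int_{-\pi}^{\pi}e^{in\omega}d\sigma(\omega)$. The power spectral density is $S=2\pi\,d\sigma/d\omega$.

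The DFA function $F(n)$ [15] is the root mean square residual of the summed signal after a linear fit in a box of length $n$. We average over all positions of the box.

**Theorem 1.** *Let $w$ be a probability measure on $(0,\infty)$, and let $\delta>0$. There are $\mu\in(4-\delta,4)$ and a stationary ergodic process with $X_{t+1}=f(X_t)$ that have the following properties.*

*(a) $X$ has positive entropy and takes values in a Cantor set of Hausdorff dimension less than one.*

*(b) On $|\omega|<\pi/2$ the measure $\sigma$ has a density, and*

$$S(\omega)=\Delta^2\int\frac{2\gamma}{\gamma^2+\omega^2}\,w(d\gamma)+O(1). \tag{3}$$

*Here $\Delta$ lies between absolute positive constants, and the error is bounded by an absolute constant.*

*(c) Fix any $d$, $N$ and $\epsilon$. Let $\mathcal B$ be the set of initial states for which all sites converge exponentially to a common orbit $f^t(y)$ with the statistics of $X$. Then $\mathcal B$ has positive volume. Among the states whose coordinates are within $r$ of their mean, the fraction lying in $\mathcal B$ tends to 1 as $r\to0$.*

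**Corollary.** *Let $\varphi>0$ be integrable on $(0,1)$ and regularly varying at $0$ with index $-\beta$, where $0<\beta\le1$. One can choose $\mu$ in Theorem 1 so that*

$$S(\omega)\sim \mathrm{const}\cdot\varphi(\omega),\qquad F(n)^2\asymp n\varphi(1/n),\qquad C(n)+C(n+1)\sim\mathrm{const}\int_0^{1/n}\!\varphi ,$$

*with positive constants. The DFA exponent is therefore $\alpha=(1+\beta)/2$.*

Examples are $\omega^{-\beta}$ with $\beta<1$, and $1/[\omega\ln^\kappa(e/\omega)]$ with any $\kappa>1$, for which $\alpha=1$. The spectrum of a bounded signal is integrable. The Corollary thus gives every regularly varying divergence with positive exponent that a bounded signal can have.

In particular, the slope 1.18 can hold only on a finite band. On finite bands there is a robust version.

**Theorem 2.** *Let $0<\beta<2$, $\delta>0$ and $J\in\mathbb N$. There are an open interval of parameters in $(4-\delta,4)$ and an open interval $I_0$ with the following property. For all $d$, $\epsilon$ and $N\le\infty$, every state with coordinates in $I_0$ converges to a synchronous cycle. The power of this cycle in each of $J$ consecutive octaves agrees with a single law $\mathrm{const}\cdot\omega^{-\beta}$, within relative error $\delta$.*

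**Theorem 3.** *Let $d=3$, $\mu=4$, $\epsilon=0.4$, and let $N$ be a multiple of 14. Then (1) has an asymptotically stable orbit of period two. It persists on a neighborhood of these parameters that does not depend on $N$.*

## III. Statistical analysis

Throughout this section $\mu$ is any parameter in a fixed small interval $(4-\delta_0,4]$.

### A. The signal

Give a point the symbol 0 if it lies to the left of $c=1/2$, and the symbol 1 if it lies to the right. Its itinerary is the sequence of symbols of its orbit. Let $\Sigma$ be the set of sequences that do not contain 00, and put $\theta=3/5$.

**Lemma 1.** *Each $s\in\Sigma$ is the itinerary of exactly one point $h(s)$. A point whose first $n$ symbols agree with $s$ is within $O(\theta^n)$ of $h(s)$. The points $h(s)$ stay a fixed distance from $c$ and depend continuously on $\mu$. All of this is uniform in $s$ and $\mu$.*

*Proof.* Put $x=\sin^2(\pi\vartheta/2)$. At $\mu=4$ the map becomes the tent map, with inverse branches $g_0=\vartheta/2$ and $g_1=1-\vartheta/2$. The interval $I_1=[1/5,19/20]$ has the images

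$$g_1(I_1)=[21/40,\,9/10],\qquad g_0g_1(I_1)=[21/80,\,9/20].$$

Both lie in the interior of $I_1$ and avoid $1/2$. Points whose first three symbols do not contain 00 lie in $[1/4,7/8]$, which is also in the interior of $I_1$.

For $\mu$ near 4 the inclusions in $I_1$ and the gap around $1/2$ persist, and both branches contract $I_1$ by a factor at most $\theta$. Every $s\in\Sigma$ is a concatenation of the words 1 and 01, so the claims follow by contraction. ∎

We make the zeros of $s$ a renewal process, a familiar model of $1/f$ noise [16]. Put

$$r(n)=\int e^{-\gamma|n|}w(d\gamma),\qquad u_k=\tfrac12\,[1+r(2k)].$$

The sequence $u_k$ is log-convex, with $u_0=1$ and $u_k\to1/2$. Kaluza's theorem [17] states that a bounded positive log-convex sequence with $u_0=1$ is a renewal sequence. That is, $u_k=\sum_{j=1}^kp_ju_{k-j}$ with $p_j\ge0$ and $\sum p_j\le1$. By the renewal theorem, $(p_j)$ is a probability distribution with mean 2.

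Let the zeros of $s$ form the stationary renewal process whose gaps equal $2j$ with probability $p_j$. This process is ergodic, lies in $\Sigma$, and has $P(s_0=0)=1/4$. Define $X_t=h(T^ts)$, where $T$ is the shift.

Since $p_1=u_1>0$ and the mean is 2, the gap law is not concentrated at one value, so the entropy is positive. The number of words of length $n$ in $\Sigma$ is $O(1.62^n)$, and $1.62\,\theta<1$. Hence $h(\Sigma)$ has dimension below one. This proves Theorem 1(a).

For later use, define

$$g(n)=4P(s_{|n|}=0\mid s_0=0)-1=(-1)^n+[1+(-1)^n]\,r(n). \tag{4}$$

### B. Power spectral density

Let $x_*=1-1/\mu=h(111\ldots)$, $m=EX_0$ and $\Delta=x_*-m$. Taking expectations in $X_1=f(X_0)$ gives $\Delta=\mathrm{Var}(X_0)/m$. The two symbols have probabilities $1/4$ and $3/4$, so Lemma 1 bounds $\Delta$ below by an absolute constant.

The signal depends nonlinearly on all future symbols. To handle this we telescope it in two ways:

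$$X_0-x_*=\sum_{b\ge0}L_b=\sum_{a\ge0}R_a,$$

$$L_b=h(s_0\ldots s_b1^\infty)-h(s_0\ldots s_{b-1}1^\infty),$$

$$R_a=h(1^as_as_{a+1}\ldots)-h(1^{a+1}s_{a+1}\ldots).$$

The term $L_b$ is $O(\theta^b)$, depends only on symbols up to $b$, and vanishes unless $s_b=0$. The term $R_a$ is $O(\theta^a)$, depends only on symbols from $a$ on, and vanishes unless $s_a=0$. For $b\le n+a$ the renewal property therefore gives

$$E[L_b\,(R_a\circ T^n)]=EL_b\;ER_a\;[1+g(n+a-b)].$$

The pairs with $b>n+a$ contribute $O(\theta^n)$ in total. Hence, for $n\ge0$,

$$C(n)=\sum_{j\in\mathbb Z}\kappa_j\,g(n+j)+O(\theta^n),\qquad \kappa_j=\sum_{a-b=j}EL_b\,ER_a . \tag{5}$$

Here $\kappa_j=O(\theta^{|j|})$ and $\sum_j\kappa_j=\Delta^2$.

Now let $0.9\le|z|<1$ and $\mathrm{Re}\,z\ge0$. Since $|1+tz|\ge1$ for $t\ge0$, Eq. (4) gives

$$G(z):=\sum_{n\ge0}g(n)z^n=\int\frac{w(d\gamma)}{1-e^{-\gamma}z}+O(1).$$

Also $|1-z|\le2|1-e^{-\gamma}z|$, so $(1-z)G(z)$ is bounded. Because $g$ is bounded,

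$$\sum_{n\ge0}g(n+j)z^n=z^{-j}G(z)+O(|j|\,0.9^{-|j|}).$$

Insert this in (5) and use $\sum_j\kappa_jz^{-j}=\Delta^2+O(|1-z|)$. The result is $\sum_{n\ge0}C(n)z^n=\Delta^2G(z)+O(1)$. The Poisson integral of $\sigma$ is therefore

$$2\,\mathrm{Re}\sum_{n\ge0}C(n)z^n-C(0)=\Delta^2\int\mathrm{Re}\,\frac{1+e^{-\gamma}z}{1-e^{-\gamma}z}\,w(d\gamma)+O(1).$$

The main term is the Poisson integral of the density

$$\Delta^2\int\frac{\sinh\gamma}{\cosh\gamma-\cos\omega}\,w(d\gamma).$$

If the Poisson integrals of two measures differ by a bounded amount near an arc, the measures differ on that arc by a bounded density. Finally,

$$\frac{\sinh\gamma}{\cosh\gamma-\cos\omega}=\sum_{k\in\mathbb Z}\frac{2\gamma}{\gamma^2+(\omega+2\pi k)^2},$$

and the terms with $k\neq0$ have a uniformly bounded sum. This proves (3).

### C. Power laws and detrended fluctuation analysis

For the Corollary, take $w(d\gamma)\propto\varphi(\gamma)d\gamma$ on $(0,1)$. We use Potter's bounds and Karamata's theorems on regular variation [18].

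Substitute $\gamma=\omega t$ in (3). Dominated convergence gives

$$S(\omega)\sim\mathrm{const}\cdot\varphi(\omega)\int_0^\infty\frac{t^{1-\beta}}{1+t^2}\,dt .$$

Karamata's theorem for Laplace transforms gives $r(n)\sim\Gamma(2-\beta)\,w((0,1/n))$. The alternating term of (4) cancels in $g(n)+g(n+1)$, so (5) gives $C(n)+C(n+1)\sim2\Delta^2r(n)$.

For the DFA, let $e_\omega=(e^{i\omega j})_{j=1}^n$, and let $P_n$ be the orthogonal projection that removes affine trends. Then

$$F(n)^2=\int\Phi_n\,d\sigma,\qquad \Phi_n(\omega)=\frac{\|P_ne_\omega\|^2}{4n\sin^2(\omega/2)} .$$

Subtracting the linear Taylor polynomial of $e_\omega$ shows that $\Phi_n=O(\min\{n^4\omega^2,\omega^{-2}\})$. Karamata's theorem for integrals then gives $F(n)^2=O(n\varphi(1/n))$.

For $n\omega=\tau\in[1,2]$, the quantity $\|P_ne_\omega\|^2/n$ converges uniformly to the squared $L^2(0,1)$ distance from $e^{i\tau t}$ to the affine functions. This distance is positive. Hence $\Phi_n\ge\mathrm{const}\cdot n^2$ on $[1/n,2/n]$ for large $n$, which gives the matching lower bound.

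## IV. Dynamical analysis

Write $y_t=f^t(y)$, $D_t=(f^t)'(y)$ and $c_j=f^j(c)$. The kneading sequence is the itinerary of $c_1$; it ends with the symbol $c$ if $c$ is periodic. Two sequences are compared at their first difference. The order is $0<c<1$ if their common initial word contains an even number of 1's, and is reversed otherwise.

We use four published facts about logistic maps.

- **F1** [19, Theorem III.1.4]. A sequence strictly larger than all its shifts is the kneading sequence for some $\mu$.
- **F2** [20]. A nonrepelling cycle attracts $c$ and almost every point. If there is no such cycle, distinct points have distinct itineraries, and the lengths of the monotonicity intervals of $f^n$ tend to zero uniformly.
- **F3** (Keller [21]). Either $t^{-1}\ln|D_t|$ converges almost everywhere to a positive constant, or its upper limit is at most zero almost everywhere.
- **F4** (Koebe principle [20]). Suppose $f^n$ maps an interval diffeomorphically onto an interval. On the preimage of the concentric half of the image, $|D_n|$ varies by a factor of at most 9.

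### A. Choice of the parameter

**Lemma 2.** *For each word $W$ and integer $k\ge2$ there is an integer $m\ge2$ with the following property. If $\mu\in[3,4]$ and the kneading sequence begins with $W^m$, then for some $n\ge k$*

$$\mathrm{Leb}\{y:|D_n|<e^{n/k}\}>1-1/k. \tag{6}$$

*Proof.* Otherwise there are counterexamples with $m\to\infty$ that converge to some $\mu_*$. If $c$ is periodic at $\mu_*$, there is a nonrepelling cycle. If not, the kneading sequence at $\mu_*$ is $W^\infty$ by continuity. Then $c_1$ and $c_{1+|W|}$ are distinct points with the same itinerary, and F2 again gives a nonrepelling cycle.

Almost every orbit is attracted to this cycle, so (6) holds at $\mu_*$ for some $n\ge k$. By Fatou's lemma it holds for nearby parameters, which is a contradiction. ∎

Fix a realization $s$ of the renewal process in which every word has its expected frequency. Let $M=10^\ell$ with $\ell$ large. Define

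$$W_2=MV_2,\qquad W_{k+1}=W_k^{m_k}V_{k+1},\qquad K=\lim_k W_k .$$

Here $m_k$ is given by Lemma 2 for $W_k$ and $k$. The word $V_k$ consists of 11, a prefix of $s$, and one or two further 1's. We choose these so that each $W_k$ has an even number of 1's and $|V_{k+1}|\ge k\,m_k|W_k|$.

*The sequence $K$ exceeds its shifts.* A shift that does not start at a copy of $M$ begins with 0, 11 or 101, and so is smaller than $K=100\ldots$. For any other shift, take the largest $k$ such that it starts at one of the constituent copies of $W_k$. It then reads $W_k^i11\ldots$ with $1\le i<m_k$, while $K$ reads $W_k^i10\ldots$. Since $W_k$ has an even number of 1's, $K$ is larger.

By F1 there is a $\mu$ with kneading sequence $K$, and we fix it. Because $K$ begins with 10, we have $\mu>1+\sqrt5$. The points $c_2,\dots,c_{\ell+1}$ are below $c$, and each is at least 1.6 times the previous one. As $c_2=\mu^2(4-\mu)/16$, taking $\ell$ large puts $\mu$ as close to 4 as we wish.

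The word 00 recurs in $K$ with unbounded gaps, so $K$ is not eventually periodic. Hence $\mu<4$, no $c_j$ is periodic, and there is no nonrepelling cycle. Inequality (6), valid for every $k$, excludes the first case of F3. Therefore

$$\limsup_{t\to\infty}t^{-1}\ln|D_t|\le0\quad\text{almost everywhere}. \tag{7}$$

*The sequence $K$ has the same word frequencies as $s$.* Fix a test word. Call the *defect* of a finite word the absolute difference between the actual and the expected number of occurrences of the test word in it. Defects are subadditive under concatenation, up to a bounded error at each junction.

Prefixes of the words $V_k$ have defect $o(\text{length})$, uniformly in $k$. By the length condition, the same holds for the words $W_k$. For any $k_0$, a prefix of $K$ is a concatenation of words $W_k$ with $k\ge k_0$, followed by a prefix of some $V_k$ or by a word shorter than $W_{k_0}$. Its defect is therefore $o(\text{length})$.

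### B. Stationarity and recurrence

The nonlinear stability of a synchronous orbit will be governed by

$$q_t(y)=\frac{D_t}{1-2y_t}=-\frac12\frac{d}{dy}\ln|1-2y_t| .$$

**Lemma 3.** *For almost every $y$, (i) the orbit of $y$ has the statistics of $X$, and (ii) $\limsup_t t^{-1}\ln|q_t|\le0$.*

Part (i) is a case of the Hofbauer–Keller phenomenon [10]. Part (ii) is close to Arima's recent work on the existence of Lyapunov exponents [22]. We prove both parts directly.

*Proof.* Discard $0$, $1$ and the preimages of $c$. Let $Z_n(y)$ be the monotonicity interval of $f^n$ that contains $y$.

*Step 1: large images are rare.* Fix $\xi>0$. Call $n$ *good* for $y$ if $f^n(Z_n(y))$ contains the $\xi$-neighborhood of $y_n$. By F4, $|D_n|\ge\xi/(9|Z_n|)$ at a good time. By F2 this is at least 2 once $n\ge n_0(\xi)$.

If $n'>n$ is good for $y$, then $n'-n$ is good for $y_n$. Thus $|D_{n'}|\ge2|D_n|$ whenever $n'$ is good and $n'-n\ge n_0$. A positive upper density of good times would contradict (7). So for almost every $y$ the good times have density zero, for every $\xi$.

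*Step 2: the orbit follows $K$.* Let $a_n$ be the length of the longest suffix of the first $n$ symbols of $y$ that is a prefix of $K$.

An endpoint of $Z_n$ is 0, 1, or a point mapped to $c$ at some time $k<n$. In the last case $a_n\ge n-k-1$, and $f^n$ maps the endpoint to $c_{n-k}$. So if $a_n\le L$, the endpoints of $f^n(Z_n)$ belong to $\{0,c_1,\dots,c_{L+1}\}$. In that case either $n$ is good or $y_n$ is within $\xi$ of this set.

The orbit eventually stays in $[c_2,c_1]$, away from 0. No $c_j$ is periodic, so return times to its $\xi$-neighborhood tend to infinity as $\xi\to0$. It follows that $\{n:a_n\le L\}$ has density zero for every $L$.

Parse the first $n$ symbols of $y$ backwards. At position $t$, remove $a_t$ symbols if $a_t>L$, and one symbol otherwise. This splits the word into at most $n/L$ prefixes of $K$ longer than $L$, and $o(n)$ single symbols. Letting $L\to\infty$ shows that the itinerary has the word frequencies of $K$. Lemma 1 now gives (i).

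*Step 3: few intervals are needed.* Consider the words of length $n$ that split into at most $2n/L$ pieces, each a single symbol or a prefix of $K$. Their number is at most $\sum_{j\le2n/L}\binom nj2^j$. Given $\eta>0$, this is below $e^{\eta n}$ for large $L$ and $n$. Hence there are families $\mathcal G_n$ of at most $e^{\eta n}$ monotonicity intervals such that, for almost every $y$, $Z_n(y)\in\mathcal G_n$ for all large $n$.

*Step 4: returns to $c$ are not too close.* Put $\zeta=|c_j-c|$. On $[c-2\zeta,c+2\zeta]$ we have $|D_j|\le4^{j+1}\zeta$. If $\zeta\le4^{-j}/8$, then $f^j$ contracts this interval into itself and creates an attracting cycle. Therefore $|c_j-c|>4^{-j}/8$ for all $j\ge1$.

Consequently, for large $t$, an image $f^t(Z_t)$ that comes within $5^{-t}$ of $c$ contains the whole $4^{-t}/8$-neighborhood of $c$. By F4,

$$\mathrm{Leb}\{y:|y_t-c|<5^{-t}\}=O((4/5)^t).$$

The Borel–Cantelli lemma gives $|y_t-c|\ge5^{-t}$ for all large $t$, almost everywhere.

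*Step 5: the bound on $q_t$.* On each $Z_{t+1}$ the function $\ln|1-2y_t|$ is monotone. The integral of $|q_t|$ over the part of $Z_{t+1}$ where $|y_t-c|\ge5^{-t}$ is therefore at most $t$.

Sum over $\mathcal G_{t+1}$ and apply Markov's inequality. The points of these parts with $|q_t|>e^{2\eta t}$ have total measure at most $te^{\eta}e^{-\eta t}$. This is summable and $\eta$ is arbitrary, so (ii) follows. ∎

### C. The basin in the lattice

We prove Theorem 1(c) by a Lyapunov–Perron argument. Write $x_t=y_t\mathbf 1+D_tz_t$. Since $f$ is quadratic and $A\mathbf 1=\mathbf 1$, Eq. (1) is exactly

$$z_{t+1}=A\,(z_t-q_tz_t^2), \tag{8}$$

where the square is taken site by site.

Choose $\lambda\in(\rho,1)$ and $\eta>0$ with $\lambda e^{3\eta}<1$. By Lemma 3 there are compact sets $E_H\subset(0,1)$, with $\mathrm{Leb}(E_H)\to1$ as $H\to\infty$, on which (i) holds and

$$|D_t|\le|q_t|\le He^{\eta t}\quad\text{for all }t.$$

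Below, $C_H$ denotes constants that depend on $H$ and on the lattice.

*Dependence on $y$.* Differentiation gives

$$q_t'=2q_t^2-2q_t\sum_{s<t}q_s .$$

Put $Q=He^{\eta t}$. As long as $\max_{s\le t}|q_s|\le2Q$, each $|q_s'|$ with $s\le t$ is at most $8(t+1)Q^2$. By continuity, these bounds hold within distance $1/[8(t+1)Q]$ of any point of $E_H$. For two points of $E_H$ that are farther apart, use $|q_t(y)-q_t(\tilde y)|\le2Q$. In both cases

$$|q_t(y)-q_t(\tilde y)|\le16(t+1)Q^2|y-\tilde y|\le C_He^{3\eta t}|y-\tilde y|. \tag{9}$$

*Stable manifolds.* For $y\in E_H$ and a vector $v$ with $\Pi v=0$, consider

$$z_t=A^tv-\sum_{s<t}A^{t-s}(I-\Pi)\,q_sz_s^2+\sum_{s\ge t}\Pi\,q_sz_s^2 . \tag{10}$$

Every solution of (10) solves (8). Use the norm $\|z\|=\sup_t\lambda^{-t}|z_t|$.

For any coefficients with $|q_s|\le Be^{3\eta s}$ we have $|q_s|\lambda^{2s}\le B\lambda^s$. By (2), the two sums in (10) then come from a bilinear map of norm $O(B)$. For small $|v|$, the right side of (10) is thus a contraction of the ball $\|z\|\le2C_A|v|$.

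Let $z(y,v)$ be its fixed point, which is continuous in $(y,v)$. Subtract the equations for $y$ and $\tilde y$, and apply the bilinear bound to the coefficient differences (9). This gives

$$\|z(y,v)-z(\tilde y,v)\|\le C_H|v|^2|y-\tilde y| .$$

The corresponding lattice orbit satisfies $|x_t-y_t\mathbf 1|\le C_H(\lambda e^\eta)^t$, which tends to zero exponentially. By (10) at $t=0$, its initial state has the form $\Psi_v(y)\mathbf 1+v$, with

$$|\Psi_v(y)-y|\le C_H|v|^2,\qquad|\Psi_v(y)-\Psi_v(\tilde y)|\ge(1-C_H|v|^2)\,|y-\tilde y| .$$

*Volume.* For small $r$, these initial states with $y\in E_H$ and $|v|\le r$ form a compact subset of the unit cube, and they belong to $\mathcal B$. For each $v$,

$$\mathrm{Leb}(\Psi_v(E_H))\ge(1-C_Hr^2)\,\mathrm{Leb}(E_H).$$

By Fubini's theorem, $\mathcal B$ fills at least this fraction of the states within $r$ of their mean. Let $r\to0$ and then $H\to\infty$. This completes the proofs of Theorem 1 and the Corollary. ∎

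The measure of $X$ itself has Lyapunov exponent at least $\ln(5/3)$, by the proof of Lemma 1. The second largest eigenvalue of $A$ tends to 1 with $N$, so this measure is transversally unstable on large lattices. The orbits in $\mathcal B$ converge nevertheless, because they follow orbits that obey (7).

### D. Robust power laws on finite bands

To prove Theorem 2, take $w(d\gamma)=Z^{-1}\gamma^{-\beta}d\gamma$ on $(\gamma_0,1)$, where $Z$ is the normalization. The integral in (3) equals

$$Z^{-1}\omega^{-\beta}\int_{\gamma_0/\omega}^{1/\omega}\frac{2t^{1-\beta}}{1+t^2}\,dt .$$

Consider the band $\Lambda\gamma_0\le\omega\le2^J\Lambda\gamma_0$. Take $\Lambda$ large and then $\gamma_0$ small. The last integral is then as close as we wish to its finite value over $(0,\infty)$. Since $Z=o(\gamma_0^{-\beta})$, the error in (3) is negligible. Thus $S$ follows the required law on this band, for every $\mu$ near 4.

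Next consider the finite sequences $MV_kc$, with $\ell$ large. Each exceeds its shifts, because 100 occurs only at the start. By F1 each gives a parameter with a superstable cycle. Pass to a convergent subsequence of these parameters.

By Lemma 1, the statistics of the cycles converge to those of $X$ at the limiting parameter. Their spectral measures therefore converge weakly to $\sigma$, which has no atoms in the band. So the octave powers converge.

Fix a late cycle in this sequence. For nearby $\mu$ the cycle and its octave powers vary continuously, and a small interval $I_0$ around $c$ is attracted uniformly to the cycle. Since $A$ takes convex combinations, $x_0^i\in I_0$ for all $i$ implies $x_t^i\in f^t(I_0)$ for all $i$ and $t$. This holds on any lattice, finite or infinite. ∎

### E. A stable period-two state in three dimensions

We now prove Theorem 3. With $u=\mu(\frac12-x)$, Eq. (1) becomes $u_{t+1}=Au_t^2-(\mu^2/4-\mu/2)$. At the given parameters the constant is 2, and $A$ has weight $9/15$ on the diagonal and $1/15$ on each bond.

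*The pattern.* Call the site $(i,j,k)$ type P if $i+2j+3k\equiv0,1,2\pmod7$, and type Q otherwise. As in the perfect Lee code [23], the six neighbors of a site carry the six other residues. A P site thus has two P and four Q neighbors. A Q site has three of each.

Give P sites the sign $(-1)^{i+j+k}$, and Q sites the opposite sign. Neighbors then have the same sign exactly when their types differ.

We seek an orbit in which a site takes the value $a_P$ or $a_Q$, according to its type, when its sign equals $(-1)^t$. At the other times it takes the value $b_P$ or $b_Q$. The equations are

$$\begin{aligned}15(b_P+2)-2b_P^2&=9a_P^2+4a_Q^2,&\quad15(a_P+2)&=9b_P^2+4b_Q^2+2a_P^2,\\15(b_Q+2)-3b_Q^2&=9a_Q^2+3a_P^2,&\quad15(a_Q+2)&=9b_Q^2+3b_P^2+3a_Q^2.\end{aligned}$$

Let $(a_P,a_Q)$ range over $[0.15,0.25]\times[-0.12,-0.04]$. The right sides of the two left equations lie in $[0.20,0.63]$ and $[0.08,0.32]$. Their negative roots therefore satisfy

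$$-1.64<b_P<-1.61,\qquad-1.53<b_Q<-1.51 .$$

Inserting these values in the right sides of the other two equations returns a point of $[0.16,0.247]\times[-0.114,-0.05]$. This lies inside the original rectangle, so Brouwer's theorem gives a solution.

*Stability.* Split $A=A_++A_-$. The part $A_+$ contains the diagonal and the P–Q bonds, and its off-diagonal block has norm at most $\sqrt{12}/15$. The part $A_-$ is block diagonal, with norm at most $2/15$ on P and $1/5$ on Q. Norms are now Euclidean. Regard $a$, $b$ and $G=1/(2|b|)$ as diagonal matrices.

Take two copies of the orbit one time step apart, so that each site carries one perturbation at the value $a$ and one at the value $b$. Let $\zeta$ be the first, and let $\xi$ be $2b$ times the second. The Floquet multipliers are the squares of the eigenvalues $\lambda$ of the one-step problem

$$-\lambda G\xi=A_+2a\zeta+A_-\xi,\qquad\lambda\zeta=A_+\xi+A_-2a\zeta . \tag{11}$$

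Suppose $|\lambda|\ge1$. We show that $\xi=\zeta=0$.

Assume first that $\lambda$ is not real. Pair the two equations with $\xi$ and $2a\zeta$, and add them. The right side is real, so $\langle\xi,G\xi\rangle=\langle\zeta,2a\zeta\rangle$. On P, the second equation gives

$$\tfrac{14}{15}\|\zeta_P\|\le0.6\,\|\xi_P\|+\tfrac{\sqrt{12}}{15}\,\|\xi_Q\| .$$

Since $a_Q<0$ and $2a_P\le0.5$, the Cauchy–Schwarz inequality yields

$$\langle\zeta,2a\zeta\rangle\le0.5\left(\tfrac{15}{14}\right)^2\left(0.36\cdot3.28+\tfrac{12}{225}\cdot3.06\right)\langle\xi,G\xi\rangle\le0.78\,\langle\xi,G\xi\rangle .$$

Hence $\xi=0$. Then $\zeta=0$, because $\|A_-2a\|<1$.

Now let $\lambda$ be real. The block diagonal matrix $\mathrm{sgn}(\lambda)(\lambda G+A_-)$ is at least $0.17$ on P and at least $0.126$ on Q. Eliminating $\xi$ from (11) shows that $2a\zeta$ is annihilated by the symmetric matrix

$$\mathrm{sgn}(\lambda)\left[\frac{\lambda}{2a}-A_-+A_+(\lambda G+A_-)^{-1}A_+\right].$$

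Its P block is at least $2-2/15>0$. Its Q block is at most

$$-\frac1{0.24}+\frac15+\frac{0.36}{0.126}+\frac{12/225}{0.17}<-0.79 .$$

A symmetric matrix with one positive definite and one negative definite diagonal block is invertible, as its Schur complement shows. So again $\zeta=\xi=0$.

All multipliers therefore lie inside the unit circle. Every estimate has a margin that is independent of $N$, so the proof also applies to nearby $\mu$ and $\epsilon$. ∎

## V. Summary and conclusions

Low dimensional behavior, long range correlation and $1/f$ noise occur together in logistic lattices, on sets of initial states of positive volume. This covers the dimension, coupling and size studied in Ref. [3], with $\mu$ agreeing with 4 to any prescribed number of digits. It also covers every other dimension, coupling and size, with the same $\mu$. All asymptotic exponents $0<\beta\le1$ occur. Every slope $0<\beta<2$, including 1.18, occurs robustly on arbitrarily wide finite bands. Thus $1/f$ noise in these models does not require three dimensions.

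The results have limits. Theorem 1 concerns synchronizing states and does not reach $\mu=4$ itself, so it does not decide the asymptotic spectrum of the particular runs in Ref. [3]. Its parameters form a set of measure zero, since almost every logistic map has an attracting cycle or an absolutely continuous invariant probability [24], and ours have neither. Theorem 2 gives open sets of parameters, but its signals are periodic.

Theorem 3 holds at exactly $\mu=4$, $\epsilon=0.4$, for sides divisible by 14, which excludes $N=50$. For those sides an open set of initial states yields a single spectral line. Hence $1/f$ noise cannot hold for almost every initial state, either at these parameters or at nearby ones.
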